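\documentclass{amsart}
\usepackage{amssymb,mathtools}
\usepackage{geometry}
\usepackage{hyperref}

\newtheorem{introthm}{Theorem}
\newtheorem{prob}[introthm]{Problem}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{introex}[introthm]{Example}
\newtheorem{defi}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Bir}{Bir}
\DeclareMathOperator{\Ine}{Ine}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Mov}{Mov}
\DeclareMathOperator{\mult}{mult}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\divv}{div}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\DD}{\mathbb{D}}
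\newcommand{\cA}{\mathcal{A}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cc}{\mathfrak{c}}
\newcommand{\free}{\mathop{\mbox{\Large$*$}}}

\title{Decomposition and inertia groups of quartic surfaces of Picard rank $2$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
For every smooth quartic surface $S\subset\PP^3$ of Picard rank $2$, we compute the group of Cremona transformations preserving $S$, and the subgroup fixing $S$ pointwise. They are nontrivial for exactly ten discriminants, and are then free groups or explicit free products. We also decide which isomorphisms between such quartics come from Cremona transformations. The results extend to a dense Zariski open subset of all but four Noether--Lefschetz divisors.
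\end{abstract}

\maketitle

\section*{Introduction}

Let $S\subset\PP^3$ be a smooth quartic surface. Its \emph{decomposition group} $\Bir(\PP^3;S)$ consists of the Cremona transformations that map $S$ birationally to itself. Its \emph{inertia group} $\Ine(\PP^3;S)$ is the kernel of the restriction homomorphism $\Bir(\PP^3;S)\to\Aut(S)$. Our subject is the following problem.

\begin{prob}\label{problem}
Compute $\Bir(\PP^3;S)$, its subgroup $\Ine(\PP^3;S)$, and its image in $\Aut(S)$.
\end{prob}

The question about the image is Gizatullin's problem. Oguiso found quartics with infinite automorphism group for which the image is trivial, and others for which it is everything \cite{Og1,Og2}. He also found isomorphic quartics that are not Cremona equivalent \cite{Og3}. When $\rho(S)=2$, the Picard lattice has a Gram matrix
\[
\begin{pmatrix}4&b\\ b&2c\end{pmatrix},
\]
and is determined by the \emph{discriminant} $r=b^2-8c$. Using a theorem of Takahashi \cite{Takahashi}, Paiva and Quedo proved that $\Bir(\PP^3;S)$ consists of linear maps if $r>233$ \cite{PQ}.

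The closest earlier work is that of Araujo, Paiva and Zikas \cite{APZ}. Their main theorem says that $\Bir(\PP^3;S)$ is trivial if $r>57$ or $r=52$. For the other values of $r$, it says that the image contains the group $\Aut^\pm(S)$ of automorphisms acting by $\pm1$ on $H^{2,0}(S)$. This answers Gizatullin's question for the surfaces with $\Aut^\pm(S)=\Aut(S)$, which are called \emph{Aut-general}. Artebani, Garbagnati and Paiva have since obtained analogous results for Aut-general K3 surfaces in other Fano threefolds \cite{AGP}. Two points are left open in \cite{APZ}: whether a quartic of Picard rank $2$ can fail to be Aut-general, and the structure of the decomposition and inertia groups. We settle both.

Let $\cc$ be the cardinality of $\CC$, and $F_\cc$ the free group of rank $\cc$. Let $\TT$ be the product of $\ZZ_2$ and a free abelian group of rank $\cc$, and let $\DD=\TT\rtimes\ZZ_2$, where $\ZZ_2$ acts by inversion. Write $\cC(g,d)$ for the set of integral curves on $S$ of arithmetic genus $g$ and degree $d$.

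\begin{introthm}\label{main}
Let $S\subset\PP^3$ be any smooth quartic surface of Picard rank $2$, with hyperplane class $H$ and discriminant $r$.
\begin{enumerate}
\item $\Aut(S)=\Aut^\pm(S)$.
\item The group $\Bir(\PP^3;S)$ is trivial unless $r$ is one of the ten values below. For these values, $\Bir(\PP^3;S)\to\Aut(S)$ is a split surjection, and the groups are as follows.
\[
\def\arraystretch{1.5}
\begin{array}{|c|c|c|c|}
\hline
r&\Bir(\PP^3;S)&\Ine(\PP^3;S)&\Aut(S)\\ \hline
25,\ 49&F_\cc&F_\cc&\{id\}\\
20,\ 32,\ 40,\ 48&F_\cc&F_\cc&\ZZ\\
41&\free_{\cC(6,9)}\ZZ_2&F_\cc&\ZZ_2\\
56&\free_{\cC(2,8)}\ZZ_2&F_\cc&\ZZ_2*\ZZ_2\\
17&\big(\free_{\cC(14,11)}\ZZ_2\big)*\big(\free_{\cC(0,3)\cup\cC(5,7)}\DD\big)&F_\cc*\big(\free_{\cc}\TT\big)&\ZZ_2\\
28&\big(\free_{\cC(10,10)}\ZZ_2\big)*\big(\free_{\cC(2,6)}\DD\big)&F_\cc*\big(\free_{\cc}\TT\big)&\ZZ_2*\ZZ_2\\ \hline
\end{array}
\]
The set $\cC(0,3)$ has one element, and the other index sets have cardinality $\cc$.
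\item Let $f\colon S\to S'\subset\PP^3$ be an isomorphism onto a smooth quartic, with $H'=f^*\OO(1)\ne H$. For $r\neq48$, $f$ is the restriction of a Cremona transformation if and only if $r\le57$ and $r\neq52$. For $r=48$, it is so if and only if $H\cdot H'\equiv4\pmod 8$.
\end{enumerate}
\end{introthm}

Regarding (1), results of Takada \cite{Takada} already imply that an exception could occur only when $r$ is five times a square.

The quartics of Picard rank $2$ are the very general points of the Noether--Lefschetz divisors. Our proof also applies to Zariski general points.

\begin{introthm}\label{main2}
For each $r\notin\{9,16,25,36\}$ there is a constant $B_r$ with the following property. Let $S$ be a smooth quartic of any Picard rank, and let $L\subset\Pic(S)$ be a primitive sublattice of rank $2$ and discriminant $r$ containing $H$. Suppose that the projection to $L^\perp\otimes\QQ$ of every class in $\Pic(S)\setminus L$ has square less than $-B_r$.

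Then parts \emph{(2)} and \emph{(3)} of Theorem~\ref{main} hold, with $\Aut(S)$ replaced by the stabilizer $\Aut(S,L)$ of $L$, and with $H'\in L$ added to the conditions in \emph{(3)}.
\end{introthm}

The hypothesis holds on a dense Zariski open subset of the Noether--Lefschetz divisor, hence for surfaces of every Picard rank from $2$ to $20$ (Remark~\ref{rem:open}). Some discriminants must be excluded, since the statement is false for $r=9$ (Remark~\ref{rem:nine}). We do not solve Problem~\ref{problem} for the remaining quartics of higher Picard rank.

Here is the strategy. As in \cite{APZ}, we start from the volume preserving Sarkisov program of Corti and Kaloghiros \cite{CK}. To compute the groups, we need all the links that can occur in a factorization, not only the first, and we need the relations between them. Relations between links come from varieties of relative Picard rank $3$ \cite{BLZ}. The key observation is that the Picard group of such a threefold over a point would inject into a lattice of rank $2$ (Proposition~\ref{prop:central}). An untwisting argument of Noether--Fano type then shows that the links over a point are the edges of a tree (Theorem~\ref{thm:tree}). We find the shape of this tree by computations in the lattice, and read off the groups by Bass--Serre theory.

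Several ingredients have precedents. The involutions giving the factors $\ZZ_2$ were studied by Zikas, who used them to write $\Bir(\PP^3)$ as a free product \cite{Zikas}. The group $\TT$ is a norm one torus, as in the description of the decomposition group of a very general nodal quartic by Araujo, Corti and Massarenti \cite[Theorem B]{ACM}. Our numerical analysis follows the method of Takeuchi \cite{Takeuchi}. The individual links are known in the smooth case, see for instance \cite{BL,CM}, but we must allow singular curves and threefolds.

\begin{introex}[$r=25$]
Here $\Aut(S)$ is trivial, and $S$ carries a pencil of quintic curves of genus one. The cubics through a member $C$ define a link $\varphi_C$ from $\PP^3$ to a quadric in $\PP^4$. Its restriction to $S$ is the embedding given by $|3H-C|$. This embedding does not depend on $C$, and its image lies on only one quadric. Hence the maps $\varphi_{C'}^{-1}\circ\varphi_C$ fix $S$ pointwise. They account for the free group in Theorem~\ref{main}.
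\end{introex}

\begin{introex}[$r=48$]
Here $S$ contains curves $C$ of genus $3$ and degree $8$, and $|C|$ embeds $S$ as another smooth quartic. Since $H\cdot C=8$, this isomorphism does not come from a Cremona transformation, although every automorphism of $S$ does.
\end{introex}

Section~\ref{sec:K3} contains the lattice theory and proves Theorem~\ref{main}(1). In Section~\ref{sec:bir} we construct the tree. In Section~\ref{sec:main} we determine its shape and finish the proofs.

\medskip
\paragraph{\textbf{Notation \& Conventions}}
The base field is $\CC$. Curves are integral, and genus means arithmetic genus. A \emph{mobile system} is a nonzero formal combination, with positive rational coefficients, of linear systems without fixed components. It keeps its name on all birational models. The cone spanned by the classes of such systems on $X$ is $\Mov(X)$. For discrepancies and singularities of pairs we follow \cite{KM}.

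\section{Lattices and automorphisms of quartic surfaces}\label{sec:K3}

\subsection{Isolated sublattices}
Let $S$ be a smooth quartic, and $L\subset\Pic(S)$ a primitive sublattice of rank $2$ containing $H$. Choose a basis $\{H,W\}$ with $H\cdot W=b\in\{0,1,2\}$ and $W^2=2c$. The discriminant $r=b^2-8c$ is congruent to $0$, $1$ or $4$ modulo $8$, and it determines $b$ and $c$. Very ampleness of $H$ rules out $r=1,4,8$ \cite{SD}, so $r\ge9$. If $P,Q\in L$ span a sublattice of index $s$, then
\begin{equation}\label{eq:disc}
(P\cdot Q)^2-P^2Q^2=rs^2.
\end{equation}
For $x\in\Pic(S)$, write $x=x_L+x^\perp$ for the orthogonal decomposition over $\QQ$.

\begin{defi}
Fix $B_r\ge\max(74,r/4)$, depending only on $r$ and large enough for the proof of Proposition~\ref{prop:aut}. We call $L$ \emph{isolated} if $(x^\perp)^2<-B_r$ for all $x\in\Pic(S)\setminus L$.
\end{defi}

If $\rho(S)=2$, then $L=\Pic(S)$ is isolated. \emph{From now on $L$ is assumed to be isolated.}

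\begin{rem}\label{rem:open}
If a class $x$ violates the condition, then $L+\ZZ x$ has rank $3$ and determinant at most $rB_r$. There are finitely many such extensions of $L$. Hence the quartics violating the condition lie in a Zariski closed set of codimension $2$ in the space of smooth quartics. By the density of Noether--Lefschetz loci \cite[Chapter 17]{Huy}, the rest of the divisor contains surfaces of each Picard rank from $2$ to $20$.
\end{rem}

\begin{lem}\label{lem:isolated}\leavevmode
\begin{enumerate}
\item Let $P\in L_\QQ$ be nef and big, and let $x\in\Pic(S)$ be $\QQ$-effective. If $(P\cdot x)^2\le72P^2$, then $x\in L$.
\item A curve having negative intersection with a $\QQ$-effective class of $L_\QQ$ has its class in $L$.
\item The ample classes in $L_\RR$ form one of the chambers into which the $(-2)$-classes of $L$ divide the positive cone of $L$.
\end{enumerate}
\end{lem}

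\begin{proof}
If $x\notin L$ and $x^2\ge-2$, then $x_L^2>72$. So the hyperplane orthogonal to $x$ misses the positive cone of $L$, which gives (3).

Let $\Gamma\notin L$ be a curve. Then $\Gamma_L$ lies in the positive cone. For a curve $\Gamma'\in L$ we have $\Gamma_L\cdot\Gamma'=\Gamma\cdot\Gamma'\ge0$, and for a curve $\Gamma'\notin L$ we have $\Gamma_L\cdot\Gamma'=\Gamma_L\cdot\Gamma'_L>0$. Thus $\Gamma_L$ is nef, which gives (2). By the Hodge index theorem,
\[
-(\Gamma^\perp)^2\le\Gamma_L^2+2\le\frac{74}{72}\,\Gamma_L^2\le\frac{74}{72}\,\frac{(P\cdot\Gamma)^2}{P^2}.
\]
The inequality between the outer terms is trivial for curves in $L$. By the triangle inequality it then holds for all $\QQ$-effective classes. In (1) we get $-(x^\perp)^2\le74$, so $x\in L$.
\end{proof}

\subsection{Aut-generality}
Let $M$ be the orthogonal complement of $L$ in $H^2(S,\ZZ)$. It has rank $20$. We write $\Phi_n$ for the $n$-th cyclotomic polynomial.

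\begin{lem}\label{lem:cyclo}
No isometry $\sigma$ of $M$ has minimal polynomial $\Phi_n$ with $n\ge3$.
\end{lem}

\begin{proof}
Passing to a power, we may assume that $n$ is $4$ or an odd prime $p$. In the second case $p-1$ divides $20$, so $p\in\{3,5,11\}$. Through $M^*/M\cong L^*/L$, the isometry $\sigma$ acts on $L^*/L$. It preserves the discriminant bilinear form $\beta$, and $\Phi_n(\sigma)=0$.

Each odd primary part of $L^*/L$ is cyclic, because $H^2=4$. So $\sigma$ acts on it by $\pm1$, and it is killed by $\Phi_n(\pm1)$. Hence the odd part of $r$ is $1$ if $n=4$, and divides $p$ if $n=p$. In particular $r$ is even. If $r\equiv4\pmod8$, then $r=4p$, and $\sigma$ has order $p$ on the $2$-primary part $\ZZ_2^2$. This forces $r=12$.

Put $x=H/4$ and $k=4$ if $8\mid r$, and put $x=W/2$ and $k=2$ if $r=12$. Then $x\in L^*/L$ has order $k$, and $\beta(x,x)=1/k$. If $n=p$, then
\[
0=\beta(x,\Phi_p(\sigma)x)=\beta(x,x)+2\sum_{j=1}^{(p-1)/2}\beta(x,\sigma^jx)\quad\text{in }\tfrac1k\ZZ/\ZZ,
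\]
which is impossible as $k$ is even.

If $n=4$, then $r\ge16$ is a power of $2$, and $W^2=-r/4$. Since $\sigma^2=-1$, every $y\in M_\QQ$ is orthogonal to $\sigma y$. So $\beta(x,\sigma x)=0$, and $\sigma x=uW/4$ for an integer $u$. Then $1/4=\beta(\sigma x,\sigma x)=-u^2r/64$ in $\QQ/\ZZ$, which has no solution.
\end{proof}

\begin{prop}\label{prop:aut}
Every element of $\Aut(S,L)$ acts on $M$ by $\pm1$. In particular, every smooth quartic of Picard rank $2$ is Aut-general.
\end{prop}

\begin{proof}
An element $\sigma$ has finite order on the transcendental lattice $T(S)$ \cite[Chapter 3]{Huy} and on the definite lattice $M\cap\Pic(S)$. So it has finite order $n$ on $M$, and $n$ is bounded by an absolute constant. The lattices $M_d=\ker\Phi_d(\sigma)\subset M$, for $d\mid n$, are mutually orthogonal, and their sum contains $nM$. Hence $|\det M_d|\le n^{40}r$.

One of them contains $T(S)$. Any other nonzero $M_d$ is a negative definite sublattice of $\Pic(S)$. By Hermite's bound it has a nonzero vector whose square is bounded in terms of $r$. Taking $B_r$ beyond this bound excludes such a vector. Thus $M=M_d$ for a single $d$, and $d\le2$ by Lemma~\ref{lem:cyclo}.
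\end{proof}

By the Torelli theorem and Lemma~\ref{lem:isolated}(3), $\Aut(S,L)$ is therefore the group of isometries of $L$ that preserve the chamber of $H$ and act by $\pm1$ on $L^*/L$. It is the same as the group $\Aut^\pm$ of a quartic with Picard lattice $L$. So the results of \cite[\S1.4]{APZ} apply to it.

\begin{prop}[{\cite[\S1.4]{APZ}}]\label{prop:APZ}\leavevmode
\begin{enumerate}
\item The nontrivial elements of finite order in $\Aut(S,L)$ are the covering involutions $\iota_A$ attached to the ample classes $A\in L$ with $A^2=2$. One has $\iota_A^*x=(A\cdot x)A-x$ on $H^2(S,\ZZ)$. In particular, only the identity fixes an ample class of square $4$ in $L$.
\item The discriminants $r\le57$, $r\ne52$, fall into four sets:
\[
\begin{array}{l|c|c}
&\Aut(S,L)&L\text{ has no nonzero class of square}\\ \hline
\cR_0=\{9,12,16,24,25,33,36,44,49,57\}&\{id\}&2\\
\cR_1=\{17,41\}&\ZZ_2&0\\
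\cR_2=\{28,56\}&\ZZ_2*\ZZ_2&0,\ -2\\
\cR_3=\{20,32,40,48\}&\ZZ&0,\ \pm2
\end{array}
\]
\end{enumerate}
\end{prop}

A projective automorphism $\sigma$ of $S$ preserves $L$. Indeed, the projection of $\sigma^*W$ to $H^\perp$ has square $-r/4\ge-B_r$. By (1), it follows that
\begin{equation}\label{eq:linear}
\Aut(\PP^3;S)=\{id\}.
\end{equation}

\subsection{Curves and quartic polarizations}

\begin{lem}\label{lem:curves}
Let $P\in L$ with $H\cdot P>0$.
\begin{enumerate}
\item If $P$ is nef, and either big or primitive, then $|P|$ is base point free and its general member is a smooth curve.
\item If $r\in\cR_2\cup\cR_3\cup\{25,49\}$, then $L$ has no $(-2)$-class. So $P$ is nef if $P^2\ge0$, and ample if $P^2>0$.
\item Let $r\in\{17,33,41,57\}$, and let $\{H,P\}$ be a basis of $L$. If $P^2>0$, then $P$ is ample. If $P^2=-2$, then $P$ is the class of a curve.
\end{enumerate}
\end{lem}

\begin{proof}
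By \cite{SD}, (1) can fail only if $P^2>0$ and there is a genus one curve $F$ with $P\cdot F=1$. Then $F\in L$ by Lemma~\ref{lem:isolated}(1), and \eqref{eq:disc} gives $r=1$. For (2), note that $x^2+8=rs^2$ has no solution for $r=25,49$.

In (3), every $(-2)$-class $\Gamma\in L$ has $(H\cdot\Gamma)^2\ge r-8$, by \eqref{eq:disc}. If $P^2=-2$, then equality holds for $P$. An effective divisor of class $P$ contains a $(-2)$-curve. This curve lies in $L$ by Lemma~\ref{lem:isolated}(1), so it is the whole divisor.

If $P^2>0$ and $P$ is not ample, there is a $(-2)$-class $\Gamma\in L$ with $x=H\cdot\Gamma>0$ and $y=-P\cdot\Gamma\ge0$. Computing $\Gamma^2$ in the dual basis gives
\[
2r=P^2x^2+2(H\cdot P)xy+4y^2.
\]
Here $P^2x^2\ge2r-16$, $x\ge3$ and $H\cdot P\ge5$. So $y=0$, and $x^2$ divides the squarefree number $2r$, a contradiction.
\end{proof}

Let $\cH$ be the set of ample classes of square $4$ in $L$. They lie on one branch of a hyperbola, which orders them.

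\begin{lem}\label{lem:quartics}\leavevmode
\begin{enumerate}
\item If $r\in\{17,33,41,57\}$, then $|\cH|\le2$. For the other $r\in\cR_0$, we have $\cH=\{H\}$.
\item For $r=20,28,32,40,48,56$, two elements of $\cH$ with product $6,32,12,76,8,60$, respectively, are consecutive.
\item For $r=48$, we have $\cH=\{H_j\}_{j\in\ZZ}$ with $H_0=H$ and $H_j\cdot H_{j+2}=28$. Moreover, $H\cdot H_j\equiv4\pmod8$ exactly when $j$ is even.
\end{enumerate}
\end{lem}

\begin{proof}
Since $r$ determines $b$ and $c$, any two elements of $\cH$ are related by an isometry of $L$, which preserves the ample chamber. For $r\in\cR_0\cup\cR_1$ the group of such isometries is finite, as it contains $\Aut(S,L)$ with finite index. So it has order at most $2$. If $r$ is even, it is generated by $x\mapsto\frac12(H\cdot x)H-x$, which fixes $H$.

The product $x$ of two distinct elements of $\cH$ satisfies $x^2-16=rs^2$ with $s\ge1$. There is no solution for $r=25,49$. For $r=9$ the only solution is $x=5$. It corresponds to $H+\ell$, with $\ell$ the line in $L$, and this class is not nef. This proves (1). The numbers in (2) are the smallest solutions.

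For $r=48$ the two neighbours of $H$ are $2H\pm W$. So $H_{j-1}+H_{j+1}=4H_j$ and $H_j\cdot H_{j+1}=8$ for all $j$, and (3) follows.
\end{proof}

\section{The tree of volume preserving links}\label{sec:bir}

In the rest of the paper, except in Remark~\ref{rem:nine}, \emph{we assume that $L=\Pic(S)$ if $r\in\{9,16,25,36\}$.} We write $G=\Bir(\PP^3;S)$ and $I=\Ine(\PP^3;S)$.

\subsection{Models and links}
Let $\Omega$ be a rational $3$-form on $\PP^3$ with divisor $-S$.

\begin{defi}
A \emph{model} is a normal $\QQ$-factorial projective threefold $X$, with a birational map to $\PP^3$, such that the strict transform $S_X$ of $S$ is a divisor and $\divv_X\Omega=-S_X$. Two models are identified if the induced birational map between them is an isomorphism.
\end{defi}

A Cremona transformation mapping $S$ birationally onto a smooth quartic is volume preserving \cite[Proposition 2.6]{ACM}. So it defines a model, and $G$ acts on the set of models.

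The pair $(X,S_X)$ has the same discrepancies as $(\PP^3,S)$, so it is plt. By adjunction, $S_X$ is normal with Du Val singularities, and its minimal resolution is $S$. This gives a morphism $\nu_X\colon S\to X$. If $\nu_X$ contracts no curve, it is an embedding, and we write $S\subset X$.

\begin{lem}\label{lem:smooth}
Let $X$ be a terminal model with $S\subset X$.
\begin{enumerate}
\item $X$ is Gorenstein, factorial, and smooth along $S$.
\item If a prime divisor of another model is exceptional over $X$, then its centre is a curve in $S$.
\item The blowup $W$ of a curve $C\subset S$ is a terminal model, with $S\subset W$ and $\rho(W)=\rho(X)+1$. Its singularities over $C$ are $xy=f(u,v)$, one for each singular point $f(u,v)=0$ of $C$.
\end{enumerate}
\end{lem}

\begin{proof}
Take the index one cover of $X$ at a point $p\in S$. The preimage of $S$ is normal, since the pair stays plt. It covers the smooth germ $(S,p)$, is \'etale outside $p$, and has a single point over $p$. So the cover is trivial. Hence $S\sim-K_X$ is Cartier, and $X$ is smooth along $S$. A $\QQ$-factorial Gorenstein terminal threefold is factorial \cite{Cut}.

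The divisor in (2) has discrepancy $0$ for $(X,S)$. An exceptional divisor whose centre is a point, or is not contained in $S$, has positive discrepancy.

Part (3) follows from the two charts of the blowup. The new singularities are isolated of type $cA$, and $W$ is factorial because the exceptional divisor is prime and Cartier.
\end{proof}

We use the volume preserving Sarkisov program in the following form.

\begin{thm}[\cite{CK}]\label{thm:CK}
Any two terminal models with Mori fibre space structures are connected by a chain of Sarkisov links in which all the threefolds are terminal models.
\end{thm}

``Link'' will always mean a link of this kind. Recall its structure. A link over a base $T$ consists of all the small $\QQ$-factorial modifications over $T$ of a threefold of relative Picard rank $2$. We call these the \emph{members} of the link. The two boundary rays of their relative movable cone give $K$-negative extremal contractions of the first and last member. Each contraction is either a Mori fibre space, or a divisorial contraction onto a Mori fibre space over $T$. These two Mori fibre spaces are the \emph{ends}. As both contractions are $K$-negative, $-K$ lies in the interior of the relative movable cone.

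\subsection{Links over a point}
Call a model $X$ \emph{central} if $-K_X$ lies in the interior of $\Mov(X)$, and \emph{adapted} if $\nu_X^*\Pic(X)\subset L$. The members of a link over a point are central. If $X$ is adapted, the curves contracted by $\nu_X$ lie in $L$, by Lemma~\ref{lem:isolated}(1).

\begin{prop}\label{prop:central}
A central adapted model $X$ is isomorphic in codimension one to an adapted weak Fano model $X_1$ whose anticanonical morphism contracts no divisor. The map $\nu_{X_1}^*\colon N^1(X_1)\to L_\RR$ is injective. In particular, $\rho(X)\le2$.
\end{prop}

\begin{proof}
Write $-K_X\sim_\QQ A+B$, with $A$ ample and $B$ effective, not containing $S_X$. For small $\epsilon>0$, the pair $(X,(1-\epsilon)S_X+\epsilon B)$ is klt and log Fano. So $X$ is a Mori dream space \cite{BCHM}. Run a $(-K_X)$-MMP. By centrality, all its steps are small, and it ends with a weak Fano model $X_1$ whose anticanonical morphism contracts no divisor.

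The curves contracted in the first step have negative intersection with $S_X$, so they lie in $S_X$. Their strict transforms on $S$ are negative on the $\QQ$-effective class $\nu_X^*(-K_X)$, so they lie in $L$ by Lemma~\ref{lem:isolated}(2). The step changes the pullback to $S$ of a divisor only by a combination of these curves and of curves contracted by $\nu_X$. So the next model is adapted, and by induction so is $X_1$.

Let $D$ be a divisor on $X_1$ with $\nu_{X_1}^*D\equiv0$. Then $D\cdot K_{X_1}\cdot P=0$ for every divisor $P$. If $P$ is prime, then $-K_{X_1}|_P$ is nef and big. By the Hodge index theorem, $D^2\cdot P\le0$, with equality only if $D|_P\equiv0$. Now write $-K_{X_1}\sim_\QQ A_1+B_1$, with $A_1$ ample and $B_1$ effective. From $D^2\cdot K_{X_1}=0$ we get $D^2\cdot A_1=0$. Taking for $P$ a general member of a multiple of $A_1$, we also get $D\cdot A_1^2=0$. These two equalities imply $D\equiv0$, again by the Hodge index theorem.
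\end{proof}

A Gorenstein terminal Fano threefold has a smoothing \cite{Nam}, with the same Picard group and index \cite{JR}. In particular its anticanonical degree is at most $64$.

We call a link over a point \emph{adapted} if one of its members is adapted.

\begin{prop}\label{prop:link}
The members of an adapted link are either one Fano threefold $X=X'$, or a weak Fano threefold $X$ and its flop $X'$. Moreover:
\begin{enumerate}
\item $S\subset X$, and $X\dashrightarrow X'$ is an isomorphism near $S$;
\item restriction to $S$ identifies $\Pic(X)=\Pic(X')$ with $L$;
\item $|-K_X|$ is base point free, and $N=-K_X|_S$ is ample with $N^2\le64$.
\end{enumerate}
\end{prop}

\begin{proof}
Let $X$ be the weak Fano model given by Proposition~\ref{prop:central}. It is a member of the link, so it is terminal. The image of $N^1(X)$ is $L_\RR$, which contains $H$. Hence $S\subset X$, and Lemma~\ref{lem:smooth} applies. The anticanonical model $Z$ is a Gorenstein terminal Fano threefold, so $N^2\le64$. By Lemma~\ref{lem:curves}(1) and the vanishing of $H^1(X,\OO_X)$, the system $|-K_X|$ is base point free.

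Let $U$ be the smooth locus of $Z$, so that $\Pic(X)=\Pic(U)$. A general $S'\in|-K_Z|$ lies in $U$. By the Lefschetz theorem for quasi-projective varieties \cite[Part II, \S1.2]{GM}, $U$ is simply connected and $H_2(S',\ZZ)\to H_2(U,\ZZ)$ is onto. So $H^2(U,\ZZ)$ is primitive in $H^2(S',\ZZ)$. By the Kummer sequence, $\Pic(U)$ is primitive in $H^2(U,\ZZ)$. Since the smooth members of $|-K_X|$ form a connected family, $\Pic(X)$ is primitive in $H^2(S,\ZZ)$ as well. Thus $\Pic(X)=L$. (For smooth $X$, compare \cite[Proposition 2.1]{AGP}.)

A curve $\Gamma\subset S$ with $N\cdot\Gamma=0$ would lie in $L=\Pic(X)$. It would then give a $(-2)$-class on $S'$ orthogonal to an ample class, which is impossible. So $N$ is ample, and the $K_X$-trivial curves are disjoint from $S$. Finally, $X$ and its flop are Gorenstein and terminal, so they have no flipping contraction \cite{Cut}. Hence there are no further members.
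\end{proof}

By the classification of Mori and Cutkosky \cite{Cut}, the contraction at an end of an adapted link has one of the following types.
\begin{itemize}
\item[(E)] $X\to Y$ is the blowup of a curve $C$ in the smooth locus of a factorial terminal Fano threefold $Y$ with $\rho(Y)=1$.
\item[(P)] $X\to Y$ is the blowup of a point. The exceptional divisor $E$ has $(E|_S)^2=-2$ and $N\cdot E|_S\in\{1,2,4\}$. Either $Y$ is Gorenstein, or $(-K_Y)^3=N^2+\frac12$.
\item[(D)] $X\to\PP^1$ is a del Pezzo fibration.
\item[(C)] $X\to\PP^2$ is a conic bundle.
\end{itemize}

In case (E), write $\Pic(Y)=\ZZ H_Y$ and $-K_Y=iH_Y$, and let $n=iH_Y^3$ be the square of $H_Y$ in $L$. Both $\{H_Y,N\}$ and $\{H_Y,E\}$ are bases of $L$. Let $h(Y)$ be the Hodge number $h^{1,2}$ of a smoothing of $Y$. The possibilities are as follows \cite[\S12.2]{IP}, and $i=4$ implies $Y\cong\PP^3$.
\begin{equation}\label{eq:fano}
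\def\arraystretch{1.2}
\begin{array}{c|c|c|c|c}
\text{type}&\PP^3&Q&V_j,\ 1\le j\le5&Y_n,\ n=2,4,\dots,18,22\\ \hline
(i,n)&(4,4)&(3,6)&(2,2j)&(1,n)\\
h(Y)&0&0&21,10,5,2,0&52,30,20,14,10,7,5,3,2,0
\end{array}
\end{equation}

In case (C), let $A\in L$ be the pullback of a line, and let $\delta$ be the degree of the discriminant curve. Then $A^2=2$ and $N\cdot A=12-\delta$. The class $A$ is ample, because a $(-2)$-class of $L$ orthogonal to it would give $r\le4$ in \eqref{eq:disc}. If the generic fibre has no rational point, then $\{A,N\}$ is a basis of $L$. Otherwise $A$ and $N$ span a sublattice of index $2$, and $\delta=0$.

\begin{lem}\label{lem:ends}\leavevmode
\begin{enumerate}
\item In case \emph{(E)}, we have $S\subset Y$ unless $n=2r$. In particular, $S\subset Y$ if $r\ne9$.
\item In case \emph{(P)}, $Y$ is an end of no other adapted link.
\item In case \emph{(D)}, we have $r\in\{9,16,25,36\}$, and no link over $\PP^1$ starts from $X\to\PP^1$.
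\end{enumerate}
\end{lem}

\begin{proof}
(1) A curve $\Gamma$ contracted by $\nu_Y$ is a fibre of $E\to C$. So $H_Y\cdot\Gamma=0$ and $N\cdot\Gamma=1$. The coefficient of $N$ in $\Gamma\in\ZZ H_Y\oplus\ZZ N$ is then $\Gamma^2=-2$. Applying \eqref{eq:disc} to $H_Y$ and $\Gamma$ gives $n=2r$.

(2) The surface $S_Y$ is singular at the blown up point $p$. So the contraction onto $Y$ in any adapted link is not an isomorphism over $p$. If it has type (P), it is the blowup of $p$, and the link is the given one. If it has type (E), then $Y$ is smooth at $p$, and $n=2r$ by (1). But then $L=\Pic(X)$ is the orthogonal sum of $\ZZ H_Y$ and $\ZZ E$. This gives $r=2n$, a contradiction.

(3) The fibre class $F\in L$ is primitive and isotropic, so $F\cdot L=\sqrt r\,\ZZ$. This is the set of anticanonical degrees of divisors on the generic fibre $X_\eta$. The surface $X_\eta$ has Picard rank $1$. By Tsen's theorem it is $\PP^2$, a quadric, or of degree at most $6$. So $\sqrt r\le6$, and our standing assumption gives $\Pic(S)=\Pic(X)$.

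A link over $\PP^1$ would begin by extracting a divisor centred at a curve $C\subset S$. As $-K$ is interior to the relative movable cone, there would be a mobile system $\cM\equiv-K_X+\lambda F$ with $\mult_C\cM>1$.

Suppose that $C$ lies in a fibre $X_t$. Since $\rho(S)=2$, we have $C=S\cap X_t$. So the effective cycle $\cM\cdot X_t$ is numerically equivalent to $C$, and $\mult_C\cM\le1$.

Suppose that $C$ is horizontal, and choose $D\in\Pic(X)$ with $D|_S\sim C$. Then $D$ is ample on $X_\eta$, so $H^1(X_\eta,D+K)=0$. Hence the closed point $C_\eta$ is cut out on $S_\eta$ by an effective divisor $D_\eta$. We get
\[
\deg C_\eta=D_\eta\cdot\cM\ge\mult_C\cM\cdot\deg C_\eta,
\]
so again $\mult_C\cM\le1$.
\end{proof}

\subsection{The graph of links}

\begin{defi}
The vertices of the graph $\cT$ are the terminal models with a Mori fibre space structure, where two conic bundles are identified if their bases define the same subfield of $\CC(\PP^3)$. The edges are the links over a point, up to inversion. We speak of Fano, del Pezzo and conic vertices, and denote the vertex $\PP^3$ by $v_0$.
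\end{defi}

\begin{prop}\label{prop:connected}
The graph $\cT$ is connected, and all its edges are adapted. The ends of type \emph{(P)} or \emph{(D)} are leaves.
\end{prop}

\begin{proof}
Let $v$ be $v_0$ or an end of an adapted edge. We show that a link starting at a representative of $v$ either stays at $v$ or is an adapted edge. The first sentence then follows from Theorem~\ref{thm:CK}.

Let $v$ be a Fano vertex $Y$. The class $P=\nu_Y^*(-K_Y)\in L_\QQ$ is nef and big, with $P^2\le72$. The link starts with a divisorial contraction $W\to Y$, where $W$ is central. The pullback to $S$ of the exceptional divisor is supported on curves contracted by $\nu_Y$, which lie in $L$, and possibly on the strict transform of the centre $C$. If the centre is a curve, centrality gives a mobile system $\cM\equiv-K_Y$ with $\mult_C\cM>1$. Then $P-C$ is $\QQ$-effective, so $P\cdot C\le P^2$. Hence $C\in L$ by Lemma~\ref{lem:isolated}(1), and $W$ is adapted.

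Let $v$ be a del Pezzo vertex $X$. By Lemma~\ref{lem:ends}(3), the link is over a point. So it has $X$ as a member, and it is the given edge.

Let $v$ be a conic vertex, and let $X_2\to B$ be any representative. The morphism $S\to B$ is $\iota_A$-invariant. It induces a birational morphism $\PP^2\to B$, which must be an isomorphism. In particular $S\subset X_2$. Links over $\PP^2$ stay at $v$. A link over a point has $X_2$ as a member, so $N_2=-K_{X_2}|_S$ is $\QQ$-effective. As $N_2\cdot A\le12$, Lemma~\ref{lem:isolated}(1) gives $N_2\in L$. Hence $X_2$ is adapted.

The last sentence follows from the del Pezzo case and Lemma~\ref{lem:ends}(2).
\end{proof}

The next lemma is the reason for the absence of relations.

\begin{lem}\label{lem:key}
Let $X$ be a member of an edge, and let $\cM\equiv-K_X$ be a mobile system. Then $\mult_C\cM\le1$ for every curve $C\subset S$. Consequently, $a(E,X,\cM)\ge0$ for every prime divisor $E$ of every model.
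\end{lem}

\begin{proof}
Suppose that $\mu=\mult_C\cM>1$. Then $N\cdot C\le N^2\le64$, so $C\in L$ by Lemma~\ref{lem:isolated}(1). The blowup $\pi\colon W\to X$ of $C$ is thus an adapted model with $\rho(W)=3$. Let $E_C$ be its exceptional divisor.

Every rational class $D$ near $-K_X$ is semiample on $X$ or on $X'$. Since $X\dashrightarrow X'$ is an isomorphism near $C$, the class $\pi^*D$ is movable. So is $\pi^*(-K_X)-\mu E_C$. The class $-K_W=\pi^*(-K_X)-E_C$ lies in the interior of the convex hull of these classes. Hence $W$ is central, contradicting Proposition~\ref{prop:central}.

The bound on multiplicities makes $(X,\cM)$ canonical at the generic point of each curve in $S$. We conclude by Lemma~\ref{lem:smooth}(2).
\end{proof}

For each vertex $v$, choose a mobile system $\cA_v$ as follows. On a Fano vertex $Y$ it is a base point free system numerically equivalent to $-K_Y$. Otherwise it is the pullback of $|\OO(1)|$ from the base. For an edge with ends $v$ and $w$, the movable cone is spanned by the classes of $\cA_v$ and $\cA_w$, and the ray of $-K$ cuts it in two. A mobile system \emph{points towards $v$}, and \emph{away from $w$}, along this edge if its class lies strictly on the side of $\cA_v$.

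\begin{lem}\label{lem:pingpong}
Let $e_1\ne e_2$ be edges at a vertex $v$. If $\cM$ points away from $v$ along $e_1$, then it points towards $v$ along $e_2$.
\end{lem}

\begin{proof}
Let $X_j$ be the member of $e_j$ carrying the contraction at $v$. Both contractions have type (E), or both have type (C). If the lemma fails, then
\[
\cM+t_j\cA_v\equiv-c_jK_{X_j}\quad\text{on }X_j,\qquad\text{with }t_1>0,\ t_2\ge0,\ c_j>0.
\]
We will first show that this forces $t_1=t_2$. Then $\cM$ points away from $v$ along both edges. The same is true of $\cM_\epsilon=\cM+\epsilon\cN$ for small $\epsilon>0$, where $\cN$ is the base point free system $|-K_{X_1}|$. Applying the same argument to $\cM_\epsilon$ will give a contradiction.

\emph{Type \emph{(E)}.} Here $X_j$ is the blowup of a curve $C_j\subset S_Y$, and $C_1\ne C_2$. If $\cM\equiv-\mu K_Y$ on $Y$, then $c_j=\mu+t_j=\mult_{C_j}\cM$. Lemma~\ref{lem:key}, applied on $X_1$ to $(\cM+t_1\cA_v)/c_1$ and $C_2$, gives $c_2\le c_1$. Symmetrically, $c_1\le c_2$. So $t_1=t_2$ and $\mult_{C_1}\cM=\mult_{C_2}\cM$. The last equality cannot also hold for $\cM_\epsilon$, since $\mult_{C_1}\cN=1$ and $\mult_{C_2}\cN=0$.

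\emph{Type \emph{(C)}.} Restricting to the generic fibre gives $c_1=c_2$, and we rescale so that both equal $1$. On a common resolution with morphisms $p_j$ to $X_j$, consider
\[
\Delta=\sum_E\big(a(E,X_2,\cM)-a(E,X_1,\cM)\big)E\equiv p_1^*(K_{X_1}+\cM)-p_2^*(K_{X_2}+\cM)\equiv(t_2-t_1)\cA_v .
\]
This divisor is numerically trivial over $X_1$ and over $X_2$. By Lemma~\ref{lem:key}, $p_{1*}\Delta\ge0$ and $p_{2*}\Delta\le0$. So $\Delta=0$ by the negativity lemma.

Hence $t_1=t_2$, and $a(E,X_1)=\ord_E\cM$ for every prime divisor $E$ of $X_2$, the order being computed over $X_1$. The same holds for $\cM_\epsilon/(1+\epsilon)$, and $\ord_E\cN=0$. Therefore $a(E,X_1)=0$. As $X_1$ is terminal, $E$ is a divisor on $X_1$. Both Picard ranks are $2$, so $X_1$ and $X_2$ are isomorphic in codimension one. This means that $e_1=e_2$.
\end{proof}

\begin{thm}\label{thm:tree}
The graph $\cT$ is a tree.
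\end{thm}

\begin{proof}
Take a path without backtracking, with vertices $w_0,\dots,w_l$ and $l\ge1$. The system $\cA_{w_0}$ points away from $w_1$ along the first edge. By Lemma~\ref{lem:pingpong} and induction, it points away from $w_l$ along the last edge. Since $\cA_{w_l}$ points towards $w_l$, we have $w_l\ne w_0$.
\end{proof}

\subsection{The action of the decomposition group}
A \emph{quartic vertex} $v$ is a Fano vertex $Y\cong\PP^3$ with $S\subset Y$. Let $H_v\in\cH$ be its hyperplane class. All the preceding results apply to this embedding of $S$. We record three consequences.
\begin{itemize}
\item $G$ acts freely on the set of quartic vertices, by \eqref{eq:linear}. Two of them lie in the same $I$-orbit if and only if they have the same class $H_v$.
\item The image of $G$ in $\Aut(S)$ lies in $\Aut(S,L)$. Indeed, $L$ is the Picard group of the members of every edge, and $G$ is trivial if there is no edge.
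\item An isomorphism $f$ from $S$ onto a smooth quartic is the restriction of a Cremona transformation if and only if $f^*\OO(1)=H_v$ for some quartic vertex $v$.
\end{itemize}

The following construction is the one used in \cite{Zikas,APZ}.

\begin{lem}\label{lem:involution}
If an edge has $N^2=2$, then some involution $\tau\in G$ exchanges its ends and restricts to $\iota_N$.
\end{lem}

\begin{proof}
The anticanonical model is a double cover of $\PP^3$, and $S$ is the preimage of a plane. Let $\tau$ be the covering involution. Its invariant divisor classes are proportional to $K$, so it exchanges the two boundary rays of the movable cone.
\end{proof}

\begin{prop}\label{prop:conic}
Let $v$ be a conic vertex adjacent to a quartic vertex. Then $G_v\cong\DD$ and $G_v\cap I\cong\TT$. The stabilizer $G_v$ acts transitively on the edges at $v$.
\end{prop}

\begin{proof}
Put $\iota=\iota_A$ and $K=\CC(\PP^2)$. The generic fibre is a conic over $K$, on which $S$ defines a point with residue field $\CC(S)$. An element of $G_v$ fixes $A$, so it restricts to $id$ or $\iota$, and acts trivially on $K$. Thus $G_v$ is the group of automorphisms of the conic that preserve this point.

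Over $\CC(S)$, choose a coordinate $z$ on the conic such that the point becomes $\{0,\infty\}$. Then $T=G_v\cap I$ consists of the maps $z\mapsto uz$, with $u\in\CC(S)^*$ and $u\cdot\iota^*u=1$. The other elements of $G_v$ are involutions inverting $T$. They exist: project the conic from a $K$-point of the line through $0$ and $\infty$. The divisor map on $T$ has kernel $\{\pm1\}$, and its image is free abelian of cardinality $\cc$. So $T\cong\TT$ and $G_v\cong\DD$.

Let $X_1$ and $X_2$ be the conic bundles in two edges at $v$, the first of which leads to a quartic vertex. Put $N_j=-K_{X_j}|_S$. Both discriminant curves equal the ramification divisor of the Brauer class of the generic fibre. So $N_1\cdot A=N_2\cdot A$. The index of $\ZZ A+\ZZ N_j$ in $L$ also depends only on the generic fibre, so $N_1^2=N_2^2$ by \eqref{eq:disc}. Hence $N_2$ is $N_1$ or $\iota^*N_1$. After moving $X_2$ by an element of $G_v$, we may assume that $N_1=N_2$.

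\emph{Away from the branch curve.} Let $D_0\subset\PP^2$ be the branch sextic, and $R\subset S$ the ramification curve. Let $D\ne D_0$ be a curve, with local equation $t$. Over the strict henselization of $\OO_{\PP^2,D}$, the threefold $X_j$ becomes a regular conic bundle, and $S$ becomes a pair of disjoint sections. So there is an equation $xy=t^aw^2$, with $a\in\{0,1\}$ and $S=\{w=0\}$. The components of the special fibre are therefore the Gauss valuations of $z/t^k$, for one value or two consecutive values of $k\in\ZZ$. This set of values is Galois invariant.

If the preimage of $D$ in $S$ is irreducible, then some Galois element exchanges the two sections, and acts on the indices $k$ by a reflection of $\ZZ$. Only one set of the above form is invariant, so $X_1$ and $X_2$ agree over the generic point of $D$. If the preimage splits as $C+\iota C$, then $a=0$, because the relative Picard rank is $1$. In this case $X_j$ is described by one integer $k_j$, and $S$ has local equations $z/t^{k_j}$ and $t^{k_j}/z$ along the two curves.

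The derivative of $X_1\dashrightarrow X_2$ in the direction normal to $S$ is a rational section $\theta$ of $N_2-N_1$. Along a split pair it has orders $\pm(k_1-k_2)$. Hence
\[
\divv\theta=\Gamma-\iota\Gamma+\beta R\sim0
\]
for a divisor $\Gamma$ on $S$ and an integer $\beta$. Intersecting with $A$ gives $\beta=0$. The class of $\Gamma$ is then $\iota$-invariant, so it is a multiple of $A$. Choose $\phi\in\CC(S)^*$ such that $\Gamma-\divv\phi$ is pulled back from $\PP^2$. Then $u=\iota^*\phi/\phi\in T$ has divisor $-\divv\theta$. Moving $X_2$ by $u$ or $u^{-1}$ multiplies $\theta$ by $u$. After this, $X_1$ and $X_2$ agree over the generic point of every curve $D\ne D_0$.

\emph{Over the branch curve.} Each representative of $v$ has exactly one prime divisor $F$ over $D_0$. It has multiplicity one in the pullback of $D_0$, since a terminal conic bundle has only finitely many double lines. If $F$ is not a divisor of $X_1$, then its centre on $X_1$ is $R$, by Lemma~\ref{lem:smooth}(2).

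The divisors with centre $R$ and discrepancy $0$ for $(X_1,S)$ are the divisors $E_1,E_2,\dots$ obtained by repeatedly blowing up $R$ on the strict transform of $S$. The pullback of $D_0$ restricts to $2R$ on $S$, so its order along $E_k$ is at least $\min(k,2)$. Hence $F=E_1$. There are thus at most two possibilities for $F$.

The element $-1\in T$ preserves all the Gauss valuations above. So $X_1$, $(-1)X_1$ and $X_2$ agree in codimension one away from $D_0$. The first two lie in different edges, since $-1$ fixes no quartic vertex. So $X_2$ is isomorphic in codimension one to one of them, and lies in the same edge.
\end{proof}

\section{The decomposition and inertia groups}\label{sec:main}

It remains to find the shape of $\cT$. Let $Y$ be $v_0$, or an end of type (E) with $S\subset Y$, and let $(i,n)$ be its invariants.

\begin{lem}\label{lem:edges}
The edges at $Y$ correspond bijectively to the curves $C\subset S$ such that $\{H_Y,C\}$ is a basis of $L$ and $N=iH_Y-C$ is ample. The degree $d=H_Y\cdot C$ of such a curve satisfies
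\begin{equation}\label{eq:d}
d^2\equiv r\pmod{2n},\qquad d^2\ge r-2n,\qquad 0<d<in-\sqrt r .
\end{equation}
The degree determines the class of $C$ if $n\nmid2d$. Otherwise there are two classes, $C$ and $\frac{2d}nH_Y-C$.
\end{lem}

\begin{proof}
Since $S\subset Y$, every edge has type (E) at $Y$. So it gives such a curve, by Proposition~\ref{prop:link}.

For the converse we argue as in \cite[\S3]{APZ}. The blowup $X$ of such a curve is a terminal model, and it is weak Fano because $N$ is ample. A divisor contracted by the anticanonical morphism would be disjoint from $S$. This is impossible, since $\Pic(X)\to L$ is injective. So the two-ray game on $X$ is a link.

If $C$ has genus $g$, then \eqref{eq:disc} reads $d^2-r=n(2g-2)$ and $(in-d)^2-r=nN^2$. This gives \eqref{eq:d}. A class is determined by its degree and square, up to the reflection of $L_\QQ$ that fixes $H_Y$.
\end{proof}

For an edge at $Y$, put
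\[
e=H_Y\cdot N=in-d,\qquad m=N^2=\frac{e^2-r}{n},\qquad q_k=(kN-H_Y)^2=mk^2-2ek+n.
\]
Put $\varepsilon=1$ if $i=1$, and $\varepsilon=0$ otherwise. Primes will denote the data at the other end.

\begin{lem}\label{lem:numerics}\leavevmode
\begin{enumerate}
\item Suppose that the other end $Y'$ has type \emph{(E)}. Then there is $k\ge1$ with $H_{Y'}=kN-H_Y$. In particular $n'=q_k$, and $d'=i'n'-(km-e)>0$. Moreover,
\begin{equation}\tag{$\chi$}\label{eq:chi}
\sum_{j=1}^{k-1}\Big(\frac{q_j}2+2\Big)\le\varepsilon+\varepsilon'.
\end{equation}
If $r\ne9$, then also $g'=1+(d'^2-r)/(2n')\ge0$ and
\begin{equation}\tag{$h$}\label{eq:h}
h(Y)+g=h(Y')+g'.
\end{equation}
\item If the other end has type \emph{(C)}, then some $q_k$ equals $2$, or $144-2m=4r$.
\item If it has type \emph{(D)} and $r=25$, then some $q_k$ equals $0$.
\item If it has type \emph{(P)}, then $L$ has a $(-2)$-class, and $r$ divides one of $2m+1$, $2m+4$, $2m+16$.
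\end{enumerate}
\end{lem}

\begin{proof}
Let $P$ be a nef class which forms a basis of $L$ with $N$, and lies on the other side of $N$ from $H_Y$. Then $P=kN-H_Y$ with $k\ge1$. This applies to $H_{Y'}$ in (1), and to $A$ in (2) when the index is $1$. It applies to $F$ in (3), where $N\cdot F$ is a multiple of $5$ and so equals $5$. The rest of (2), and (4), follow from \eqref{eq:disc}. It remains to prove \eqref{eq:chi} and \eqref{eq:h}.

Let $f\colon X\to Z$ and $f'\colon X'\to Z$ be the anticanonical morphisms, where $X$ lies over $Y$. The line bundles $\OO(-H_Y)$ on $X$ and $X'$ have the same direct image on $Z$. The one on $X'$ is $f'$-nef, so its higher direct images vanish. The one on $X$ has $R^1f_*$ of finite length, and no higher direct image beyond it. Hence $\chi(X,-H_Y)\le\chi(X',-H_Y)$. By vanishing and duality, $\chi(X,-H_Y)=-\varepsilon$ and $\chi(X',H_{Y'}-N)=\varepsilon'$. Restricting successively to $S$ gives
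\[
\chi(X',H_{Y'}-N)-\chi(X',-H_Y)=\sum_{j=1}^{k-1}\chi(S,jN-H_Y).
\]
This proves \eqref{eq:chi}.

For a Gorenstein terminal threefold $V$, let $\tilde e(V)$ be its topological Euler number minus the sum of the Milnor numbers of its singularities. Then $\tilde e(Y)=4-2h(Y)$ is the Euler number of a smoothing. The Euler number of $C$ is $2-2g$ plus the sum of its Milnor numbers. So $\tilde e(X)=\tilde e(Y)+2-2g$ by Lemma~\ref{lem:smooth}(3), and likewise for $X'$. A terminal flop preserves the Euler number and the analytic types of the singularities \cite[Theorem 2.4]{Kol}. Hence $\tilde e(X)=\tilde e(X')$, which is \eqref{eq:h}.
\end{proof}

We apply these lemmas first to a quartic vertex, where $i=n=4$. There is no solution of \eqref{eq:d} if $r>57$ or $r=52$.

Four of the solutions for the other values of $r$ give no edge. For $r=9$ and $d=5,7,11$, we would have $C=H+\ell$, $N=2H+\ell$, $N=H+\ell$, respectively, where $\ell$ is a line. For $r=12$ and $d=10$, we would have $N=H+\Gamma$, where $\Gamma$ is a conic. In the first case $C$ is not the class of a curve, and in the others $N$ is not ample.

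The remaining $34$ solutions are the pairs $(g,d)$ listed in \cite{APZ}. Four of them have $m=2$, namely
\begin{equation}\label{eq:m2}
(r;g,d)=(17;14,11),\quad(28;10,10),\quad(41;6,9),\quad(56;2,8).
\end{equation}
Their other end is a quartic vertex, by Lemma~\ref{lem:involution}.

The other thirty appear in Table~\ref{tab:P3}. We list all the terms $q_1,q_2,\dots$ that are at most $22$, and compare them with \eqref{eq:fano}. The last column gives the only end of type (E) allowed by Lemma~\ref{lem:numerics}(1), with its pair $(g',d')$. A dash means that none is allowed. A subscript records a use of \eqref{eq:chi} or \eqref{eq:h}. All other exclusions use only \eqref{eq:fano}, $d'>0$ and $g'\ge0$.

\begin{table}[ht]
\small
\[
\def\arraystretch{1.15}\arraycolsep=3.5pt
\begin{array}{|c|c|c|l|l||c|c|c|l|l|}
\hline
r&(g,d)&m&q_1,q_2,\dots&Y'&r&(g,d)&m&q_1,q_2,\dots&Y'\\ \hline
9&(0,1)&54&\text{none}&-&25&(1,5)&24&6&Q\,(1,5)\\
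9&(1,3)&40&18&-&25&(4,7)&14&0&-\\
9&(10,9)&10&0,16&-_\chi&25&(8,9)&6&-4,0,16&-_\chi\\
12&(0,2)&46&22&-&28&(2,6)&18&2&-\\
12&(4,6)&22&6&-_h&32&(5,8)&8&-4,4&\PP^3\,(5,8)\\
16&(1,4)&32&12&-&33&(0,5)&22&4&\PP^3\,(0,5)\\
16&(7,8)&12&0,20&-&33&(3,7)&12&-2,16&Y_{16}\,(0,1)\\
17&(0,3)&38&16&-&33&(7,9)&4&-6,-8,-2,12&Y_{12}\,(0,3)\\
17&(2,5)&26&8&V_4\,(0,1)&36&(1,6)&16&0&-\\
17&(5,7)&16&2&-&40&(4,8)&6&-6,-4,10&V_5\,(4,10)\\
17&(9,9)&8&-2,8&-_\chi&41&(2,7)&10&-4,8&V_4\,(0,5)\\
20&(3,6)&20&4&\PP^3\,(3,6)&44&(0,6)&14&-2,20&-\\
20&(11,10)&4&-4,-4,4,20&\PP^3\,(11,10)&48&(3,8)&4&-8,-12,-8,4&\PP^3\,(3,8)\\
24&(0,4)&30&10&V_5\,(0,2)&49&(1,7)&8&-6,0,22&Y_{22}\,(1,7)\\
24&(6,8)&10&-2,12&-&57&(0,7)&6&-8,-8,4&\PP^3\,(0,7)\\ \hline
\end{array}
\]
\caption{Edges at a quartic vertex with $m>2$.}\label{tab:P3}
\end{table}

Next we repeat the computation at the new vertices in the last column. For $V_4$ with $r=17,41$, and for $Y_{16}$ and $Y_{12}$ with $r=33$, the only solution of \eqref{eq:d} is the degree $d'$ shown in the table. It determines a single class, of square $-2$. So these vertices are leaves. The other vertices are treated in Table~\ref{tab:other}, which produces no further types.

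\begin{table}[ht]
\small
\[
\def\arraystretch{1.15}
\begin{array}{|c|c|c|c|l|l|}
\hline
r&Y&(g,d)&m&q_1,q_2,\dots&Y'\\ \hline
24&V_5&(0,2)&30&4&\PP^3\,(0,4)\\
&&(3,8)&12&-2,10&-_\chi\\
&&(7,12)&4&-2,-6,-2,10&-_\chi\ (i'=2),\quad -_h\ (i'=1)\\ \hline
25&Q&(1,5)&24&4&\PP^3\,(1,5)\\
&&(3,7)&16&0&-\\
&&(9,11)&4&-4,-6,0,14&-_h\\ \hline
40&V_5&(4,10)&6&-4,-6,4&\PP^3\,(4,8)\\ \hline
49&Y_{22}&(1,7)&8&0,-6,4&\PP^3\,(1,7)\\ \hline
\end{array}
\]
\caption{Solutions of \eqref{eq:d} at the remaining Fano vertices.}\label{tab:other}
\end{table}

\begin{prop}\label{prop:shape}\leavevmode
\begin{enumerate}
\item If $r>57$ or $r\in\{9,12,16,24,36,44,52\}$, then $v_0$ is the only quartic vertex.
\item If $r\in\{33,57\}$, there are exactly two quartic vertices, and their classes are different.
\item If $r\in\{20,25,32,40,48,49\}$, there are $\cc$ quartic vertices. Every other vertex is a leaf, or a Fano vertex containing $S$ and adjacent to a quartic vertex.
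\item Let $r\in\{17,28,41,56\}$, and fix a quartic vertex. Each curve as in \eqref{eq:m2} gives an edge to another quartic vertex. Each curve with $(r;g,d)=(17;0,3)$, $(17;5,7)$ or $(28;2,6)$ gives an edge to a conic vertex. There is one curve of type $(17;0,3)$, and there are $\cc$ of each of the other types. All other edges at the vertex lead to leaves.
\end{enumerate}
\end{prop}

\begin{proof}
Ends of type (P) or (D) are leaves. Type (C) requires a class of square $2$, so it occurs only in (4). In (2), (3) and (4), Lemma~\ref{lem:curves} shows that each solution of \eqref{eq:d} in the tables or in \eqref{eq:m2} is realized by a curve, and by $\cc$ curves if $g>0$. It also shows that $N$ is ample. At a quartic vertex, every curve with these invariants lies in $L$, by Lemma~\ref{lem:isolated}(1). So all such curves give edges.

(1) This is read off the tables. For $r=24$, the vertex $V_5$ has only one edge with $(g,d)=(0,2)$, which is the one coming from $v_0$.

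(2) At each quartic vertex there is exactly one edge with $(g,d)=(0,5)$, respectively $(0,7)$. Its other end is not of type (D), by Lemma~\ref{lem:ends}(3), nor of type (P), by Lemma~\ref{lem:numerics}(4). So it is a quartic vertex, whose class lies on the other side of $N$. All other edges lead to leaves.

(3) If $r\ne25$, all ends have type (E), by Lemmas~\ref{lem:curves}(2) and~\ref{lem:ends}(3). If $r=25$, this is still true for the edges with $(g,d)=(1,5)$, by Lemma~\ref{lem:numerics}(3). For $r=20,32,48$, the vertex $v_0$ thus has $\cc$ quartic neighbours. For $r=25,40,49$, it has a neighbour of type $Q$, $V_5$, $Y_{22}$, respectively, which has $\cc$ quartic neighbours. There are at most $\cc$ vertices in all. The second assertion is read off the tables.

(4) Type (D) does not occur. For the three listed triples, Table~\ref{tab:P3} excludes (E), and Lemma~\ref{lem:numerics}(4) excludes (P). So the other end has type (C). The remaining triples with $m>2$ are $(17;2,5)$, $(17;9,9)$ and $(41;2,7)$. For these, Lemma~\ref{lem:numerics}(2) excludes (C). So the other end has type (P) or is a vertex $V_4$, and it is a leaf in both cases.
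\end{proof}

\begin{prop}\label{prop:classes}
Let $r\le57$ and $r\ne52$. If $r\ne48$, every element of $\cH$ is the class of a quartic vertex. If $r=48$, the classes of the quartic vertices are the $H'\in\cH$ with $H\cdot H'\equiv4\pmod8$.
\end{prop}

\begin{proof}
For $r\in\cR_0\cup\cR_1$, combine Lemma~\ref{lem:quartics}(1) with Proposition~\ref{prop:shape}(2) and (4).

Let $r\in\cR_2\cup\cR_3$, and take a quartic vertex, whose class we denote by $H$. An edge to another quartic vertex, of class $H'$, has $H\cdot H'=ke-4$. Here $k=e$ if $m=2$. For $r=20,28,32,48,56$, this gives the values $6,32,12,28,60$, using $(g,d)=(3,6)$ when $r=20$.

For $r=40$, an edge leads to a vertex $Y$ of type $V_5$ with $H\cdot H_Y=20$. There are two classes of curves of degree $10$ on $Y$, exchanged by the reflection fixing $H_Y$. The second one leads to a quartic vertex of class $H'=4H_Y-H$, and $H\cdot H'=76$.

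In every case $d$ is even, so these steps can be taken on both sides of $H$. By Lemma~\ref{lem:quartics}(2), they reach all of $\cH$ if $r\ne48$. If $r=48$, every edge joins some $H_j$ to $H_{j\pm2}$, and Lemma~\ref{lem:quartics}(3) applies.
\end{proof}

\begin{proof}[Proof of Theorems~\ref{main} and~\ref{main2}]
Part (1) is Proposition~\ref{prop:aut}. Part (3) follows from Propositions~\ref{prop:shape}(1) and~\ref{prop:classes}. We prove (2).

\emph{The trivial cases.} In case (1) of Proposition~\ref{prop:shape}, $G$ fixes $v_0$. It also does so in case (2), because $\Aut(S,L)$ is then trivial and $G$ preserves the classes $H_v$. So $G$ is trivial. The ten values of $r$ in the theorem remain.

\emph{The image.} Let $\sigma\in\Aut(S,L)$. Then $\sigma^*H\in\cH$. If $r=48$, then $\sigma$ acts by $\pm1$ on the element $H/4$ of $L^*/L$. Thus $\sigma^*H\in\pm H+4L$, and $H\cdot\sigma^*H\equiv4\pmod8$. By Proposition~\ref{prop:classes}, $G\to\Aut(S,L)$ is onto in all cases.

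The surjection splits if the target is trivial or $\ZZ$. For $r=17,41$, it splits by Lemma~\ref{lem:involution}. For $r=28,56$, that lemma gives involutions $\tau_1,\tau_2\in G$ whose restrictions exchange $H$ with its two neighbours in $\cH$. These restrictions generate an infinite dihedral group acting transitively on $\cH$. It is all of $\Aut(S,L)$, which acts freely on $\cH$. So $\langle\tau_1,\tau_2\rangle$ maps isomorphically onto $\Aut(S,L)$.

\emph{The cases $r\in\{20,25,32,40,48,49\}$.} Here $\Aut(S,L)$ is torsion free, so an element of $G$ fixing an ample class lies in $I$. An element inverting an edge would fix $N$ and act nontrivially on $L$. So there are no inversions.

Suppose that $\varphi\in G$ fixes a vertex. Passing from a leaf to its neighbour, we may assume that it is a Fano vertex $Y\supset S$, equal or adjacent to a quartic vertex. Then $\varphi$ fixes $H_Y$, so it is an automorphism of $Y$ fixing $S$ pointwise. By Lemma~\ref{lem:edges}, it fixes all the edges at $Y$. Hence it fixes a quartic vertex, and $\varphi=id$.

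So $G$ acts freely on the tree $\cT$, and $G$ and $I$ are free \cite[I.3.3]{Serre}. The $\cc$ quartic vertices fall into countably many free $I$-orbits. Therefore $I$ and $G$ have cardinality $\cc$, and so rank $\cc$.

\emph{The cases $r\in\{17,28,41,56\}$.} By Proposition~\ref{prop:conic}, if a conic vertex has one quartic neighbour, then all its neighbours are quartic. With Proposition~\ref{prop:shape}(4), this shows that the quartic and conic vertices span a $G$-invariant subtree $\cT_0$. Subdivide its edges with $m=2$ at their midpoints. In the resulting tree, every edge joins a quartic vertex to a midpoint or to a conic vertex. Such a vertex $w$ has stabilizer $\ZZ_2$, respectively $\DD$, acting transitively on the edges at $w$. This follows from Lemma~\ref{lem:involution} and Proposition~\ref{prop:conic}.

By connectedness, $G$ acts transitively, hence simply transitively, on the quartic vertices. Suppose that $\varphi\in G$ sends a neighbour $w$ of $v_0$ to a neighbour $w'$. After modifying $\varphi$ by an element of $G_w$, it fixes $v_0$, so $w=w'$. The star of $v_0$ is therefore a fundamental domain, with trivial stabilizers at $v_0$ and at the edges. By \cite[I.4.4, I.4.5]{Serre}, $G$ is the free product of the groups $G_w$ over the neighbours $w$ of $v_0$. By Proposition~\ref{prop:shape}(4), this is the stated decomposition.

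The group $I$ preserves the classes $H_v$, so it acts on $\cT_0$ without inversions. Its only nontrivial stabilizers are the groups $\TT$ at the conic vertices. By \cite[I.5.4]{Serre}, $I$ is the free product of $\pi_1(I\backslash\cT_0)$ and one copy of $\TT$ for each orbit of conic vertices. There are no such orbits for $r=41,56$. There are $\cc$ of them for $r=17,28$, since the conic neighbours of $v_0$ are pairwise inequivalent. Finally, the curves in one linear system as in \eqref{eq:m2} give $\cc$ distinct edges of $I\backslash\cT_0$ with the same two endpoints. Hence $\pi_1(I\backslash\cT_0)\cong F_\cc$.
\end{proof}

\begin{rem}\label{rem:nine}
Theorem~\ref{main2} fails for $r=9$. Suppose that $L$ is isolated and $\rho(S)\ge3$. The planes through the line of $S$ cut out a pencil of cubics. It has no reducible member, by Lemma~\ref{lem:isolated}(1). So its generic member $\Gamma\subset\PP^2_{\CC(t)}$ has a nonzero divisor class $x$ of degree $0$. The quadratic transformation centred at a general member of $|H+x|$ maps $\Gamma$ to a cubic embedded by $|H-x|$. Two different members give two different maps that agree on $\Gamma$, after a linear change of coordinates. Composing one with the inverse of the other gives a nontrivial element of $\Ine(\PP^3;S)$.
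\end{rem}

\begin{thebibliography}{BCHM}

\bibitem[ACM]{ACM} C.~Araujo, A.~Corti, A.~Massarenti, \emph{Birational geometry of Calabi--Yau pairs and $3$-dimensional Cremona transformations}, arXiv:2306.00207.

\bibitem[APZ]{APZ} C.~Araujo, D.~Paiva, S.~Zikas, \emph{On Gizatullin's problem for quartic surfaces of Picard rank $2$}, arXiv:2410.08415.

\bibitem[AGP]{AGP} M.~Artebani, A.~Garbagnati, D.~Paiva, \emph{Gizatullin's problem for K3 surfaces in Fano threefolds}, arXiv:2612.06104.

\bibitem[BCHM]{BCHM} C.~Birkar, P.~Cascini, C.~Hacon, J.~M\textsuperscript{c}Kernan, \emph{Existence of minimal models for varieties of log general type}, J. Amer. Math. Soc. 23 (2010).

\bibitem[BL]{BL} J.~Blanc, S.~Lamy, \emph{Weak Fano threefolds obtained by blowing-up a space curve and construction of Sarkisov links}, Proc. Lond. Math. Soc. 105 (2012).

\bibitem[BLZ]{BLZ} J.~Blanc, S.~Lamy, S.~Zimmermann, \emph{Quotients of higher-dimensional Cremona groups}, Acta Math. 226 (2021).

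\bibitem[CK]{CK} A.~Corti, A.-S.~Kaloghiros, \emph{The Sarkisov program for Mori fibred Calabi--Yau pairs}, Algebr. Geom. 3 (2016).

\bibitem[Cut]{Cut} S.~D.~Cutkosky, \emph{Elementary contractions of Gorenstein threefolds}, Math. Ann. 280 (1988).

\bibitem[CM]{CM} J.~Cutrone, N.~Marshburn, \emph{Towards the classification of weak Fano threefolds with $\rho=2$}, Cent. Eur. J. Math. 11 (2013).

\bibitem[GM]{GM} M.~Goresky, R.~MacPherson, \emph{Stratified Morse theory}, Springer, 1988.

\bibitem[Huy]{Huy} D.~Huybrechts, \emph{Lectures on K3 surfaces}, Cambridge University Press, 2016.

\bibitem[IP]{IP} V.~A.~Iskovskikh, Yu.~G.~Prokhorov, \emph{Fano varieties}, Encyclopaedia Math. Sci. 47, Springer, 1999.

\bibitem[JR]{JR} P.~Jahnke, I.~Radloff, \emph{Terminal Fano threefolds and their smoothings}, Math. Z. 269 (2011).

\bibitem[Kol]{Kol} J.~Koll\'ar, \emph{Flops}, Nagoya Math. J. 113 (1989).

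\bibitem[KM]{KM} J.~Koll\'ar, S.~Mori, \emph{Birational geometry of algebraic varieties}, Cambridge University Press, 1998.

\bibitem[Nam]{Nam} Y.~Namikawa, \emph{Smoothing Fano $3$-folds}, J. Algebraic Geom. 6 (1997).

\bibitem[Og1]{Og1} K.~Oguiso, \emph{Quartic K3 surfaces and Cremona transformations}, arXiv:1110.4726.

\bibitem[Og2]{Og2} K.~Oguiso, \emph{Smooth quartic K3 surfaces and Cremona transformations, II}, arXiv:1206.5049.

\bibitem[Og3]{Og3} K.~Oguiso, \emph{Isomorphic quartic K3 surfaces in the view of Cremona and projective transformations}, arXiv:1602.04588.

\bibitem[PQ]{PQ} D.~Paiva, A.~Quedo, \emph{Automorphisms of quartic surfaces and Cremona transformations}, arXiv:2302.09014.

\bibitem[SD]{SD} B.~Saint-Donat, \emph{Projective models of K3 surfaces}, Amer. J. Math. 96 (1974).

\bibitem[Ser]{Serre} J.-P.~Serre, \emph{Trees}, Springer, 1980.

\bibitem[Tkd]{Takada} Y.~Takada, \emph{Dynamical degrees of automorphisms of K3 surfaces with Picard number $2$}, arXiv:2405.15195.

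\bibitem[Tkh]{Takahashi} N.~Takahashi, \emph{An application of Noether--Fano inequalities}, Math. Z. 228 (1998).

\bibitem[Tke]{Takeuchi} K.~Takeuchi, \emph{Some birational maps of Fano $3$-folds}, Compositio Math. 71 (1989).

\bibitem[Zik]{Zikas} S.~Zikas, \emph{Rigid birational involutions of $\PP^3$ and cubic threefolds}, arXiv:2111.04711.

\end{thebibliography}

\end{document}
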